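\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\epsilon}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Coupling on a Fixed Schedule for Nonuniformly Hyperbolic Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korepanov, Kosloff and Melbourne proved exponential, stretched exponential and polynomial mixing rates for Young towers, with constants that vary continuously with the data of the tower. We give a short proof of their theorems.

The mass to be coupled at each time is written down in advance, and one induction shows that this mass is always available on the base. No coupling time is constructed and no sums of random variables are estimated.

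The same induction controls the number of returns to the base, and so yields decay of correlations for nonuniformly hyperbolic transformations.
\end{abstract}

\section{Introduction}

Young~\cite{Young98,Young99} showed that the rate of mixing of a system with a uniformly expanding induced map is governed by the tails of the inducing time. Her proof in~\cite{Young99} couples two densities at simultaneous returns to the base of a tower. Later proofs use projective metrics~\cite{Maume01} or operator renewal theory~\cite{GouezelPhD}.

For families of maps, the constants in these estimates matter as well as the rates. Korepanov, Kosloff and Melbourne~\cite{KKM} showed that the constants can be chosen to depend continuously on a few parameters of the induced map and the inducing time. They prove a recurrence estimate, redistribute the mass of a density so that it returns with a prescribed law, and iterate to get a decomposition indexed by finite words. The rate then comes from tail bounds for a sum of a random number of random variables. For hyperbolic systems they need a second tail estimate, for the number of returns to the base. Korepanov and Lepp\"anen~\cite{KL21,KL24} developed this scheme for nonstationary systems, again by way of random sums.

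In this paper, we reprove the theorems of~\cite{KKM} by starting from the answer. We fix a sequence $\omega_n$ that decays at the desired rate, and at time $n$ we subtract the constant $\omega_{n-1}-\omega_n$ from the density on the base. It suffices to show that the density stays nonnegative. This is done by induction in Lemma~\ref{lem-main}. The induction closes because the mass on level $\ell$ left the base $\ell$ steps earlier, when the total mass was $\omega_{n-\ell}$. That lemma and a direct check on $\omega_n$ replace the redistribution, the words and both tail estimates.

\begin{rmk}
Several ingredients are borrowed. Subtracting constants from log-H\"older densities is standard. Section~\ref{sec-UE} is a condensed form of the argument of Zweim\"uller~\cite{Zweimuller04} and~\cite[Section~3]{KKM}, and we claim nothing new there. The coupled masses are also independent of the initial density in~\cite{KKM,KL21}, where they are the output of the construction. The two steps of Lemma~\ref{lem-main} are quantitative forms of two devices from the proof of the renewal theorem by Erd\H{o}s, Feller and Pollard~\cite{EFP}: decomposition at the last visit to the base, and propagation along sums of return times. The first device also gives density bounds in~\cite[Lemma~4.5]{KW26}. For Markov operators, proofs of Harris-type theorems that avoid coupling times appear in~\cite{HM,CM}.

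In Section~\ref{sec-NUH}, the approximation of observables follows an idea of Gou\"ezel, as used in~\cite[Appendix~B]{MT14} and~\cite{KKM}. We carry it out on a reference unstable disk, in the manner of Sinai and Bowen~\cite{Bowen75}.

What we believe to be new is the induction on a prescribed schedule, together with its use to count returns. None of the results cited above is used in the proofs.
\end{rmk}

Section~\ref{sec-statement} contains the statements. Sections~\ref{sec-UE}, \ref{sec-NUE} and~\ref{sec-NUH} treat the uniformly expanding, nonuniformly expanding and nonuniformly hyperbolic cases in turn.

\section{Statement of the main results}
\label{sec-statement}

The four theorems below are Theorems~2.1, 2.7, 2.8 and~2.10 of~\cite{KKM}. All observables are measurable. On any metric space we write $|\phi|_\eta$ for the $\eta$-H\"older constant of $\phi$, and $\|\phi\|_\eta=|\phi|_\infty+|\phi|_\eta$.

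\subsection{Uniformly expanding maps}
\label{subsec-UE}

Consider a nonsingular map $F$ of a probability space $(Y,m)$ that carries a metric $d\le1$. We assume that $F$ maps each element $a$ of a finite or countable measurable partition $\alpha$ onto $Y$ as a measure-theoretic bijection. After discarding a null set, each $y\in Y$ has exactly one preimage $y_a$ in each $a$, and $m(a)>0$. Put $\zeta=dm/dm\circ F$. The map is {\em uniformly expanding} with constants $\lambda>1$, $K>0$, $\eta\in(0,1]$ if
\begin{equation}\label{eq-UE}
d(x_a,y_a)\le\lambda^{-1}d(x,y),\qquad
|\log\zeta(x_a)-\log\zeta(y_a)|\le K d(x,y)^\eta
\end{equation}
for all $x,y\in Y$ and $a\in\alpha$. Its transfer operator is $(Pv)(y)=\sum_a\zeta(y_a)v(y_a)$. Throughout,
\[
\sigma=\tfrac12(1-\lambda^{-\eta}),\qquad R=K/\sigma,\qquad \xi=\sigma e^{-R}.
\]

\begin{thm}\label{thm-UE}
If $\|\phi\|_\eta<\infty$ and $\int_Y\phi\,dm=0$, then for all $n\ge1$,
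\[
\|P^n\phi\|_\eta\le4e^R(1+R)(1-\xi)^n|\phi|_\eta .
\]
\end{thm}

\begin{prop}\label{prop-inv}
The functions $P^n1$ converge uniformly to an invariant probability density $h$, with $e^{-R/2}\le h\le e^{R/2}$ and $|\log h|_\eta\le R/2$.
\end{prop}

\subsection{Nonuniformly expanding maps}
\label{subsec-NUE}

Keep $F$ as above; we do not require $m$ to be invariant. Given an integrable function $\tau:Y\to\{1,2,\dots\}$ that is constant on each $a\in\alpha$, form the tower
\[
\Delta=\{(y,\ell)\in Y\times\Z:0\le\ell<\tau(y)\},\qquad
f(y,\ell)=\begin{cases}(y,\ell+1),&\ell<\tau(y)-1,\\ (Fy,0),&\ell=\tau(y)-1.\end{cases}
\]
Its $\ell$-th level $\Delta_\ell$ is a copy of $\{\tau>\ell\}\subset Y$. Distances within a level are given by $d$, and different levels are at distance $1$. Let $\nu$ be the product of $m$ and counting measure, restricted to $\Delta$. Put $\bar\tau=\nu(\Delta)\ge1$ and $m_\Delta=\nu/\bar\tau$. The transfer operator of $f$, for $\nu$ or equally for $m_\Delta$, is
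\begin{equation}\label{eq-L}
(L\psi)(y,\ell)=\psi(y,\ell-1)\quad(\ell\ge1),\qquad
(L\psi)(y,0)=\sum_{a\in\alpha}\zeta(y_a)\psi(y_a,\tau(a)-1).
\end{equation}

Let $D=\gcd\{\tau(a):a\in\alpha\}$. The tower is {\em mixing} if $D=1$. Fix $\delta>0$ and finitely many integers $I_k$ with $\gcd\{I_k\}=D$ and $m(\tau=I_k)\ge\delta$, and set $I=\max I_k$. We assume that one of the following holds for all $n\ge1$:
\begin{itemize}
\item[(T1)] $m(\tau\ge n)\le C_\tau n^{-\beta}$, where $\beta>1$;
\item[(T2)] $m(\tau\ge n)\le C_\tau e^{-An^\gamma}$, where $A>0$ and $\gamma\in(0,1]$.
\end{itemize}
A positive constant is called {\em uniform} if it is a continuous function of $\lambda,K,\eta,I,\delta,C_\tau$ and of $\beta$ or $(A,\gamma)$. Put $a_0=1$. For $n\ge1$, put $a_n=n^{-(\beta-1)}$ under (T1) and $a_n=e^{-Bn^\gamma}$ under (T2).

\begin{thm}[Mixing towers]\label{thm-NUE}
Suppose that $D=1$. There are uniform constants $B,C$ such that
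\[
\int_\Delta|L^n\phi|\,dm_\Delta\le Ca_n\|\phi\|_\eta
\]
for all $n\ge0$ and all $\phi:\Delta\to\R$ with $\|\phi\|_\eta<\infty$ and $\int_\Delta\phi\,dm_\Delta=0$.
\end{thm}

\begin{thm}[Nonmixing towers]\label{thm-NUE2}
For $D\ge2$, the same conclusion holds with $\sum_{k=0}^{D-1}L^{nD+k}\phi$ in place of $L^n\phi$.
\end{thm}

\subsection{Nonuniformly hyperbolic transformations}
\label{subsec-NUH}

Let $T$ be a diffeomorphism, possibly with singularities, of a Riemannian manifold $(M,d)$. Let $Y\subset M$ have a product structure. That is, $Y$ is partitioned into (traces of) stable disks $W^s(y)$ and also into unstable disks $W^u(y)$, and any two disks of opposite types meet in exactly one point of $Y$.

Let $\{Y_j\}$ be a countable partition of $Y$ into unions of stable disks. Let $\tau\ge1$ be an integer function, constant on each $Y_j$, whose values have greatest common divisor $1$. Assume that $F=T^\tau$ maps $Y$ to $Y$ and maps stable disks into stable disks. The separation time $s(y,z)$ is the first $n\ge0$ at which $F^ny$ and $F^nz$ belong to different sets $Y_j$. We require, for some $K_0\ge1$ and $\rho_0\in(0,1)$, that
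\begin{itemize}
\item[(H1)] $d(F^ny,F^nz)\le K_0\rho_0^n$ for $z\in W^s(y)$ and $n\ge0$;
\item[(H2)] $d(F^ny,F^nz)\le K_0\rho_0^{s(y,z)-n}$ for $z\in W^u(y)$ and $0\le n\le s(y,z)$;
\item[(H3)] $d(T^jy,T^jz)\le K_0(d(y,z)+d(Fy,Fz))$ for $0\le j<\min\{\tau(y),\tau(z)\}$.
\end{itemize}

Collapsing the stable disks gives a map $\bar F:\bar Y\to\bar Y$, and $\tau$, $s$ and the partition descend to $\bar Y$. Suppose that $d_\theta=\theta^s$ is a metric on $\bar Y$, where $\theta\in(0,1)$. Suppose also that $\bar F$ is uniformly expanding on $(\bar Y,d_\theta,m)$ with constants $1/\theta$, $K$ and exponent $1$, and that (T1) or (T2) holds. By Proposition~\ref{prop-inv}, it makes no difference whether the tails are measured with $m$ or with the invariant measure $h\,dm$.

Finally, let $\mu_Y$ be an $F$-invariant probability measure on $Y$ that projects to $h\,dm$. The tower $f:\Delta\to\Delta$ over $F$ preserves the normalized product $\mu_\Delta$ of $\mu_Y$ and counting measure. The map $\pi(y,\ell)=T^\ell y$ satisfies $\pi\circ f=T\circ\pi$, and we set $\mu=\pi_*\mu_\Delta$.

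\begin{thm}\label{thm-NUH}
Let $\eta\in(0,1]$. There are constants $B,C>0$, depending continuously on $\eta,K_0,\rho_0$ and the data of the tower over $\bar F$, such that
\[
\Big|\int_M v\;w\circ T^n\,d\mu-\int_M v\,d\mu\int_M w\,d\mu\Big|\le Ca_n\|v\|_\eta\|w\|_\eta
\]
for all $v,w\in C^\eta(M)$ and $n\ge1$.
\end{thm}

\section{Proof for uniformly expanding maps}
\label{sec-UE}

Call a function $v\ge0$ on a subset of $Y$ {\em $t$-regular} if $v(x)\le e^{td(x,y)^\eta}v(y)$ for all $x,y$ in its domain. Sums of $t$-regular functions are $t$-regular, and the product of a $t$-regular and a $t'$-regular function is $(t+t')$-regular. If $v$ is $t$-regular on all of $Y$, then
\begin{equation}\label{eq-bound}
e^{-t}\sup v\le\inf v\le\int_Yv\,dm\le\sup v.
\end{equation}

\begin{prop}\label{prop-reg}
\begin{itemize}
\item[(a)] If $|\phi|_\infty,|\phi|_\eta\le t/(1+t)$, then $1+\phi$ is $t$-regular and at most $e^t$.
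\item[(b)] If $v$ is $R$-regular on $a\in\alpha$, then $y\mapsto\zeta(y_a)v(y_a)$ is $(1-\sigma)R$-regular on $Y$. If $v$ is $\frac R2$-regular, then so is this function.
\item[(c)] If $v$ is $(1-\sigma)R$-regular and $0\le c\le\sigma\inf v$, then $v-c$ is $R$-regular.
\end{itemize}
\end{prop}

\begin{proof}
(a) We have $(1+t)^{-1}\le1+\phi\le1+t$, so $(1+\phi(x))/(1+\phi(y))\le1+td(x,y)^\eta$.

(b) By~\eqref{eq-UE}, $t$-regularity of $v$ gives $(K+\lambda^{-\eta}t)$-regularity of the new function. Now substitute $K=\sigma R$ and $\lambda^{-\eta}=1-2\sigma$.

(c) Put $z=e^{Rd(x,y)^\eta}\ge1$. By concavity, $z^{1-\sigma}\le z-\sigma(z-1)$. Hence
\[
v(x)-c\le zv(y)-(z-1)\sigma v(y)-c\le z(v(y)-c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-UE}]
A mean zero function satisfies $|\phi|_\infty\le|\phi|_\eta$. Rescale so that $|\phi|_\eta=R/(1+R)$. Then $v_0=1+\phi$ and $v_0'=1$ are $R$-regular with integral $1$. Define $v_{n+1}=Pv_n-\xi(1-\xi)^n$, and define $v_n'$ in the same way. By~\eqref{eq-bound}, Proposition~\ref{prop-reg}(b,c) and induction, $v_n$ is $R$-regular with integral $(1-\xi)^n$. Therefore
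\[
|v_n|_\eta\le R\sup v_n\le Re^R(1-\xi)^n,
\]
and likewise for $v_n'$. Since $P^n\phi=v_n-v_n'$ has mean zero, $\|P^n\phi\|_\eta\le2|P^n\phi|_\eta\le4Re^R(1-\xi)^n$. This is the claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-inv}]
Each $P^n1$ is $\frac R2$-regular with integral $1$. Theorem~\ref{thm-UE}, applied to $P1-1$, shows that the sequence converges uniformly. The limit is fixed by $P$ and inherits both properties. The bounds follow from~\eqref{eq-bound}.
\end{proof}

\section{Proof for nonuniformly expanding maps}
\label{sec-NUE}

\subsection{Outline of the proof}

We say that $\psi:\Delta\to[0,\infty)$ is {\em regular} if it is integrable and $R$-regular on every level. Let $\cA$ be the set of regular $\psi$ with $\psi\le e^R$ and $\int_\Delta\psi\,d\nu=1$. Given a nonincreasing sequence $\omega_n$ with $\omega_0=1$ and given $\psi\in\cA$, define
\begin{equation}\label{eq-psi}
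\psi_0=\psi,\qquad \psi_n=L\psi_{n-1}-c_n1_{\Delta_0},\qquad\text{where } c_n=\omega_{n-1}-\omega_n .
\end{equation}
Since $\nu(\Delta_0)=1$, we have $\int_\Delta\psi_n\,d\nu=\omega_n$. The subtracted terms do not depend on $\psi$, so for $\psi,\psi'\in\cA$,
\[
L^n(\psi-\psi')=\psi_n-\psi_n'.
\]
If $\psi_n$ and $\psi_n'$ are nonnegative, then this function has $L^1(\nu)$ norm at most $2\omega_n$. Subsection~\ref{subsec-rec} gives conditions on $\omega_n$ that guarantee nonnegativity. Subsection~\ref{subsec-sched} checks them for the required rates.

\subsection{Recurrence to the base}
\label{subsec-rec}

\begin{prop}\label{prop-L}
If $\psi$ is regular and $0\le c\le\sigma\inf_{\Delta_0}L\psi$, then $L\psi-c1_{\Delta_0}$ is regular. Moreover, $L\cA\subset\cA$.
\end{prop}

\begin{proof}
Off the base, $L$ is a shift, so it preserves regularity and upper bounds. On the base, regularity follows from~\eqref{eq-L} and Proposition~\ref{prop-reg}(b,c). If $\psi\in\cA$, then $L\psi\le e^R$ on the base by~\eqref{eq-bound}.
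\end{proof}

Until Subsection~\ref{subsec-pf} we assume that $D=1$. This enters only through a classical fact.

\begin{prop}\label{prop-frob}
Every integer $n\ge I^2$ is a sum of numbers $I_k$, with repetitions allowed.
\end{prop}

\begin{proof}
Consider the residues modulo $I$ of sums of at most $j$ of the $I_k$. This set grows strictly with $j$ until it is closed under adding each $I_k$, and then it is all of $\Z/I\Z$. So $n$ is congruent to a sum of fewer than $I$ terms. That sum is less than $I^2$, and we add copies of $I$ to reach $n$.
\end{proof}

For a real number $H\ge1$, put
\[
N=I^2+H,\qquad q=\tfrac12\delta e^{-R},\qquad \eps=\frac{\sigma q^N}{4He^R}.
\]
A {\em schedule} is a nonincreasing positive sequence $(\omega_n)_{n\in\Z}$ such that, for some $H\ge1$,
\begin{itemize}
\item[(S1)] $\omega_n=1$ for $n\le N$;
\item[(S2)] $\omega_n\ge(1-\eps)\omega_{n-1}$ for all $n$;
\item[(S3)] $\sum_{\ell\ge H}m(\tau>\ell)\,\omega_{n-\ell}\le\frac12e^{-R}\omega_n$ for all $n$.
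\end{itemize}

\begin{lemma}\label{lem-main}
Let $(\omega_n)$ be a schedule and let $\psi\in\cA$. Define $\psi_n$ by~\eqref{eq-psi}, and set $b_n=\inf_{\Delta_0}L\psi_{n-1}$. Then $c_n\le\sigma b_n$ for all $n\ge1$. In particular, every $\psi_n$ is regular, hence nonnegative.
\end{lemma}

\begin{proof}
Fix $n\ge1$ and suppose that $c_i\le\sigma b_i$ for $1\le i<n$. By Proposition~\ref{prop-L}, the functions $\psi_0,\dots,\psi_{n-1}$ and their images under $L$ are regular. If $n\le N$, then $c_n=0\le\sigma b_n$. So let $n>N$. Using $\sigma<\frac12$, \eqref{eq-bound} and $\int_\Delta\psi_i\,d\nu=\omega_i$, we have
\begin{equation}\label{eq-base}
\tfrac12b_i\le\psi_i\le e^R\min\{b_i,\omega_i\}\quad\text{on }\Delta_0,\qquad 1\le i<n .
\end{equation}

\smallskip\noindent{\em Step 1: the base was well occupied at some recent time.}
Let $j=n-I^2$, so that $H<j<n$. If $\ell<j$, then $\psi_j(y,\ell)=\psi_{j-\ell}(y,0)$, to which~\eqref{eq-base} applies. If $\ell\ge j$, then $\psi_j(y,\ell)=\psi(y,\ell-j)\le e^R=e^R\omega_{j-\ell}$. Summing over levels and using (S3),
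\[
\omega_j=\int_\Delta\psi_j\,d\nu
\le e^R\sum_{0\le\ell<H}b_{j-\ell}+e^R\sum_{\ell\ge H}m(\tau>\ell)\,\omega_{j-\ell}
\le e^R\sum_{0\le\ell<H}b_{j-\ell}+\tfrac12\omega_j .
\]
The last sum has at most $2H$ terms. Hence $b_{j-\ell}\ge\omega_j/(4He^R)$ for some $0\le\ell<H$.

\smallskip\noindent{\em Step 2: it is well occupied now.}
For $I_k<i\le n$, it follows from~\eqref{eq-bound}, \eqref{eq-L} and~\eqref{eq-base} that
\[
b_i\ge e^{-R}\int_{\Delta_0}L\psi_{i-1}\,d\nu
\ge e^{-R}\int_{\{\tau=I_k\}}\psi_{i-I_k}(y,0)\,dm(y)\ge q\,b_{i-I_k}.
\]
By Proposition~\ref{prop-frob}, $n-(j-\ell)=I^2+\ell$ is a sum of numbers $I_k$, necessarily with at most $N$ terms. Thus $b_n\ge q^Nb_{j-\ell}$. By Step~1 and (S2),
\[
\sigma b_n\ge\eps\,\omega_j\ge\eps\,\omega_{n-1}\ge c_n.\qedhere
\]
\end{proof}

Let $\kappa_n=\sum_{i=1}^n1_{\Delta_0}\circ f^i$ count the returns to the base. Part~(b) of the next result is needed only in Section~\ref{sec-NUH}.

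\begin{cor}\label{cor-main}
For any schedule, any $\psi,\psi'\in\cA$ and any $n\ge0$,
\[
\text{\rm(a)}\ \int_\Delta|L^n(\psi-\psi')|\,d\nu\le2\omega_n,\qquad
\text{\rm(b)}\ \int_\Delta(1-\sigma)^{\kappa_n}\psi\,d\nu\le\omega_n .
\]
\end{cor}

\begin{proof}
For (a), use $|L^n(\psi-\psi')|\le\psi_n+\psi_n'$. For (b), let $u=1-\sigma1_{\Delta_0}$. Lemma~\ref{lem-main} gives $\psi_n\ge uL\psi_{n-1}$. By induction,
\[
\psi_n\ge L^n\big((u\circ f)\cdots(u\circ f^n)\,\psi\big)=L^n\big((1-\sigma)^{\kappa_n}\psi\big).
\]
Now integrate.
\end{proof}

\subsection{Choice of schedule}
\label{subsec-sched}

\begin{prop}\label{prop-sched}
Under (T1) or (T2), there is a schedule with $\omega_n\le Ca_n$ for all $n\ge0$, where $B$ and $C$ are uniform.
\end{prop}

\begin{proof}
In each case we first choose $H$, which determines $N$ and $\eps$. We then choose $S\ge1/\eps$, and take $\omega_n$ to be a function of $x_n=\max\{n,S\}$ that equals $1$ at $S$. Since $\eps\le2^{-N}\le1/N$, we have $S\ge N\ge H$, and (S1) holds. Note that $x_{n-\ell}\ge x_n-\ell$ for $\ell\ge0$.

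\smallskip\noindent{\bf Polynomial tails.}
Write $p=\beta-1$ and take
\[
H=1+(2^{\beta+1}e^RC_\tau/p)^{1/p},\qquad S=\beta/\eps,\qquad \omega_n=(S/x_n)^p .
\]
Then $\omega_n/\omega_{n-1}\ge(1-1/S)^\beta\ge1-\eps$, which is (S2). For (S3), use $\omega_{n-\ell}\le2^p\omega_n$ when $\ell\le x_n/2$, and $\omega_{n-\ell}\le1$ otherwise. As $\sum_{\ell\ge t}m(\tau>\ell)\le C_\tau t^{-p}/p$ for all $t>0$, the sum in (S3) is at most
\[
\frac{2^pC_\tau}{p}\big(H^{-p}\omega_n+x_n^{-p}\big)
=\frac{2^pC_\tau}{p}\big(H^{-p}+S^{-p}\big)\omega_n\le\tfrac12e^{-R}\omega_n .
\]
The bound on $\omega_n$ holds with $C=S^p$.

\smallskip\noindent{\bf (Stretched) exponential tails.}
Take
\[
H=1+2e^RC_\tau\sum_{\ell\ge1}\ell e^{-A\ell^\gamma/2},\qquad S=1/\eps,\qquad
B=\min\{A/2,\eps\},\qquad \omega_n=e^{B(S^\gamma-x_n^\gamma)} .
\]
Since $t\mapsto t^\gamma$ is subadditive, $\omega_{n-\ell}\le e^{B\ell^\gamma}\omega_n$. The case $\ell=1$ gives (S2). The sum in (S3) is at most
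\[
C_\tau\omega_n\sum_{\ell\ge H}e^{-A\ell^\gamma/2}
\le\frac{C_\tau\omega_n}{H}\sum_{\ell\ge1}\ell e^{-A\ell^\gamma/2}\le\tfrac12e^{-R}\omega_n .
\]
As $BS^\gamma\le1$, the bound on $\omega_n$ holds with $C=e$.

In both cases the formulas depend continuously on the data.
\end{proof}

\begin{rmk}
When $\gamma<1$, any $B\in(0,A)$ can be used. Replace $A/2$ by $A-B$ in the definition of $H$, and take $S=\max\{1/\eps,(B/\eps)^{1/(1-\gamma)}\}$. The proof of (S3) is unchanged, and (S2) follows from $B(x_n^\gamma-x_{n-1}^\gamma)\le BS^{\gamma-1}\le\eps$. So Theorem~\ref{thm-NUE} holds for every $B<A$, with $C$ depending continuously on $B$ and the data.
\end{rmk}

\subsection{Proof of Theorems~\ref{thm-NUE} and~\ref{thm-NUE2}}
\label{subsec-pf}

Rescale so that $\|\phi\|_\eta=R/(1+R)$. By Proposition~\ref{prop-reg}(a), the functions $\psi=(1+\phi)/\bar\tau$ and $\psi'=1/\bar\tau$ lie in $\cA$.

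\begin{proof}[Proof of Theorem~\ref{thm-NUE}]
By Corollary~\ref{cor-main}(a),
\[
\int_\Delta|L^n\phi|\,dm_\Delta=\int_\Delta|L^n(\psi-\psi')|\,d\nu\le2\omega_n=2(1+R^{-1})\,\omega_n\|\phi\|_\eta .
\]
Now apply Proposition~\ref{prop-sched}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-NUE2}]
For $0\le r<D$, let $\Delta^r$ be the union of the levels $\Delta_\ell$ with $\ell\equiv r\bmod D$. The map $f$ permutes these sets cyclically. The measure-preserving bijection $(y,j)\mapsto(y,jD+r)$ identifies the tower of height $\tau/D$ over $F$ with $f^D:\Delta^r\to\Delta^r$. This tower is mixing, with data $\{I_k/D\}$ and $\delta$, and it satisfies the same tail bound as $\Delta$.

Let $\Psi=\sum_{k=0}^{D-1}L^k\psi$, and define $\Psi'$ similarly. Since $L\cA\subset\cA$, both functions are regular and at most $De^R$. The sets $f^{-k}\Delta^r$, $0\le k<D$, partition $\Delta$, so both have integral $1$ over each $\Delta^r$. Increase $K$ so that $R$ becomes $R+\log D$. Then the restrictions of $\Psi$ and $\Psi'$ to $\Delta^r$ lie in the class $\cA$ of the new tower. With $(\omega_n)$ the schedule for that tower given by Proposition~\ref{prop-sched}, we get
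\[
\int_\Delta\Big|\sum_{k=0}^{D-1}L^{nD+k}\phi\Big|\,dm_\Delta
=\sum_{r=0}^{D-1}\int_{\Delta^r}|L^{nD}(\Psi-\Psi')|\,d\nu\le2D\omega_n .
\]
Taking the worst constants over the finitely many possible values $D\le I$ completes the proof.
\end{proof}

\section{Proof for nonuniformly hyperbolic transformations}
\label{sec-NUH}

Increasing $\theta$ preserves~\eqref{eq-UE} with the same $K$ and with $\lambda=1/\theta$. So we may suppose that $\theta\ge\rho_0^\eta$. In this section, $\nu$, $L$, $\cA$, $\kappa_n$ and the schedule $(\omega_n)$ of Proposition~\ref{prop-sched} refer to the tower $\bar f:\bar\Delta\to\bar\Delta$ over $\bar F$. Regularity refers to $d_\theta$ with exponent $1$, so $1-\sigma=(1+\theta)/2\ge\theta$.

Let $\bar\pi:\Delta\to\bar\Delta$ be the quotient map. The measure $\bar\pi_*\mu_\Delta$ has density $h_\Delta(y,\ell)=h(y)/\int\tau h\,dm$ with respect to $\nu$. This density is fixed by $L$, is $\frac R2$-regular on each level, and is at most $e^{R/2}$. In particular $h_\Delta\in\cA$, and Corollary~\ref{cor-main}(b) gives
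\begin{equation}\label{eq-kappa}
\int_\Delta\theta^{\kappa_k}\circ\bar\pi\,d\mu_\Delta\le\omega_k,\qquad k\ge0 .
\end{equation}

\paragraph{Approximation of observables}
Fix an unstable disk. Sending each stable disk to its intersection with this one defines, level by level, a map $\iota:\bar\Delta\to\Delta$ with $\bar\pi\circ\iota=\mathrm{id}$. For $v:M\to\R$ and $k\ge0$, set
\[
v_k=v\circ\pi\circ f^k\circ\iota:\bar\Delta\to\R .
\]
Put $K_1=2K_0^2/\rho_0$ and $K_2=K_1(2+R)/R$.

\begin{prop}\label{prop-approx}
Let $\|v\|_\eta\le1$. Then $v_k$ is measurable, and
\begin{itemize}
\item[(a)] $\int_\Delta|v\circ\pi\circ f^k-v_k\circ\bar\pi|\,d\mu_\Delta\le K_1\omega_k$;
\item[(b)] $L^k\big((1+\phi)h_\Delta\big)\in\cA$, where $\phi=K_2^{-1}\big(v_k-\int_{\bar\Delta}v_kh_\Delta\,d\nu\big)$.
\end{itemize}
\end{prop}

\begin{proof}
Take $p=(y,\ell)$ and $p'=(z,\ell)$ in $\Delta$, and let $\kappa=\kappa_k(\bar\pi p)$. If $s(y,z)>\kappa$, then $f^kp=(F^\kappa y,j)$ and $f^kp'=(F^\kappa z,j)$ with the same $j$. By (H3),
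\[
d(\pi f^kp,\pi f^kp')\le K_0\big(d(F^\kappa y,F^\kappa z)+d(F^{\kappa+1}y,F^{\kappa+1}z)\big).
\]
Hence (H1) and (H2) give
\begin{equation}\label{eq-su}
|v(\pi f^kp)-v(\pi f^kp')|\le
\begin{cases}K_1\theta^\kappa,&z\in W^s(y),\\ K_1\theta^{s(y,z)-\kappa},&z\in W^u(y).\end{cases}
\end{equation}
The second bound also holds when $s(y,z)\le\kappa$, because $K_1\ge2$. Since $\kappa\le k$, it shows that $v_k$ is a uniform limit of functions that are constant on the cylinders of each level. So $v_k$ is measurable. The first bound, with $p'=\iota\bar\pi p$, and~\eqref{eq-kappa} prove~(a).

For (b), fix a level $\bar\Delta_j$. Each inverse branch $g:\bar\Delta_j\to\bar\Delta$ of $\bar f^k$ is a composition of $k$ maps of the form $(y,\ell)\mapsto(y,\ell-1)$ or $(y,0)\mapsto(y_a,\tau(a)-1)$. If $\kappa$ of them are of the second kind, then $\kappa_k=\kappa$ on the image of $g$, and $g$ increases separation times by $\kappa$. By~\eqref{eq-su}, $v_k\circ g$ has $d_\theta$-Lipschitz constant at most $K_1$. So the supremum norm and the Lipschitz constant of $\phi\circ g$ are at most $R/(2+R)$. By Proposition~\ref{prop-reg}(a), $1+\phi\circ g$ is $\frac R2$-regular and at most $e^{R/2}$.

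On $\bar\Delta_j$ we have
\[
L^k\big((1+\phi)h_\Delta\big)=\sum_g(1+\phi\circ g)\,u_g,\qquad\text{where } u_g=L^k\big(1_{g\bar\Delta_j}h_\Delta\big).
\]
Each $u_g$ is $\frac R2$-regular, by $\kappa$ applications of Proposition~\ref{prop-reg}(b). Also $\sum_gu_g=h_\Delta\le e^{R/2}$. Hence the displayed function is $R$-regular and at most $e^R$ on every level. Its integral over $\bar\Delta$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-NUH}]
Suppose that $\|v\|_\eta,\|w\|_\eta\le1$, and let $k=\lfloor n/2\rfloor$. Write $\Cov$ for covariance with respect to $\mu_\Delta$. By invariance, the correlation to be estimated equals
\[
\Cov\big(v\circ\pi\circ f^k,\;(w\circ\pi\circ f^k)\circ f^n\big).
\]
We have $|\Cov(X,Z)|\le2\|X\|_{L^1}\|Z\|_{L^\infty}$. So by Proposition~\ref{prop-approx}(a), replacing the two arguments by $v_k\circ\bar\pi$ and $w_k\circ\bar\pi\circ f^n$ changes the covariance by at most $4K_1\omega_k$.

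Let $\psi=L^k((1+\phi)h_\Delta)\in\cA$, as in Proposition~\ref{prop-approx}(b). The new covariance is
\[
K_2\int_{\bar\Delta}\phi\,h_\Delta\;w_k\circ\bar f^n\,d\nu
=K_2\int_{\bar\Delta}L^{n-k}(\psi-h_\Delta)\,w_k\,d\nu .
\]
By Corollary~\ref{cor-main}(a), its modulus is at most $2K_2\omega_{n-k}\le2K_2\omega_k$. Altogether, the correlation is bounded by $(4K_1+2K_2)\,\omega_{\lfloor n/2\rfloor}$. Since $\lfloor n/2\rfloor\ge n/3$ for $n\ge2$, and $\omega_0=\omega_1$, the theorem follows from Proposition~\ref{prop-sched}, with $B/3$ in place of $B$.
\end{proof}

\end{document}
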